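# Universal neural computation by non-linear spin-wave interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a magnetic film programmed only by a static field pattern is a universal neural network. The setting is the finite-difference Landau-Lifshitz-Gilbert model used in inverse design, with exchange, the full dipolar field and damping. The material, antenna profile and propagation distance are fixed, and the pattern may be arbitrarily weak. Only the size of the device along the antenna grows. When a short pilot signal precedes the data, differences of detector signals approximate every continuous causal map on a finite time window. These are exactly the maps approximated by recurrent neural networks, which establishes an equivalence suggested by Papp, Porod and Csaba. We also prove that, in a large enough device, gradient flow from a random pattern reaches zero training error with high probability. For a perpendicularly magnetized film, the size needed to solve a classification task at small drive amplitude $a$ scales as $a^{-n}$, where $n$ is the lowest degree of an even polynomial without constant term that separates the classes.

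## 1 Introduction

Neuromorphic hardware aims to let a physical system do the work that a digital processor would otherwise simulate. Waves are attractive for this purpose because interference connects distant points without wiring. Spin waves are also nonlinear at moderate power, so a single magnetic film might supply both the connections and the activations of a network.

Building on the wave-network analogy of Hughes et al. [1], Papp, Porod and Csaba [2] trained the static field on a simulated film to separate frequencies and recognize vowels. The film performed better at high amplitude, and they suggested that such devices are probably equivalent to recurrent neural networks (RNNs). Magnonic inverse design, introduced there and in [3], has since produced experimental field-programmed filters and logic gates [4]. Magnon-scattering reservoirs [5] and circuits of magnonic neurons [6] have also been built.

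These examples do not determine what the film can compute. Writing a discretized wave equation as an RNN shows that the medium is one particular network. The converse is harder, because the material fixes every coupling and the designer controls only one number per cell. Existing theory allows more freedom. It trains the output weights of a wave reservoir [7], the coupling matrices of an oscillator network [8], or the input and output weights of independent copies of an optical system [9]. Training is a second open issue: a recent survey of magnonic inverse design notes that gradient methods offer no guarantee of reaching a global optimum [10].

In the present paper we address both questions within the micromagnetic model. Sec. 2.1 shows that the field pattern alone gives universality, Sec. 2.2 that training converges globally in a large device, and Sec. 2.3 how the required size grows as the nonlinearity weakens. All results are analytical, and the proofs are in the Supplementary section.

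## 2 Programming a spin-wave scatterer with a static field

The film is a single layer of cells $s=(x,y)$, with columns $1\le x\le W$ and rows $y\in\mathbb Z$. The number $W\ge2$ is fixed. The film is initially saturated along a coordinate axis $e$, which may be in plane or perpendicular. Write $m_s$ for the unit magnetization and $v_s=m_s-e$. In reduced units the Landau-Lifshitz-Gilbert equation is

$$
\dot m_s=\Gamma(m_s)H_s,\qquad \Gamma(m)H=-m\times H-\alpha\, m\times(m\times H),\qquad m_s(0)=e, \tag{1}
$$

$$
H_s=(H^0_x+h_s)\,e+\sum_r J_{s-r}v_r+b_x\,u(t)\,e_1 . \tag{2}
$$

The damping $\alpha>0$ is arbitrary. The constant $H^0_x$ contains the bias and the static field of the saturated film. The input $u(t)$ is applied by one straight antenna, whose field points along a coordinate axis $e_1\perp e$ and has any fixed profile $b_x$ with $b_1\ne0$. The **pattern** $h$ is the program. It must satisfy $\|h\|_\infty<\Delta$, where $\Delta>0$ is prescribed and may be arbitrarily small.

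The matrices $J_s$ contain nearest-neighbor exchange and the demagnetizing tensor [11]. Their $xz$ and $yz$ entries vanish, and they satisfy

$$
\sum_s\|J_s\|<\infty,\qquad \lim_{|y|\to\infty}|y|^3J_{(x,y)}=D=d\,\mathrm{diag}(-1,2,-1),\qquad J_0|_{e^\perp}=-\nu\,\mathrm{Id}, \tag{3}
$$

with constants $d>0$ and $\nu$. The limit is the point-dipole law. The last property holds for every axis $e$ when the cells are cubic, as in [2]. For a perpendicular film it holds for square cells of any thickness. No other property of $J$ is used.

Detectors $k=0,\dots,q$ lie side by side on the far edge. Detector $k$ covers $L$ rows and records

$$
I_k(u,t)=\sum_{kL<y\le(k+1)L} g\big(m_{(W,y)}(t)\big),\qquad E_k(u)=\int_0^T I_k(u,t)\,dt .
$$

We treat both intensity detectors, $g(m)=|m_\perp|^2$, and amplitude detectors, $g(m)=m\cdot e_1$. Time-integrated intensity is the output used in [2]. Detector $0$ serves as a reference.

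Fix any $T,U>0$. The input set $K$ consists of all measurable $u:[0,T]\to[-U,U]$, with distance $\max_t|\int_0^t(u-u')|$. It is compact by the Arzelà-Ascoli theorem, and convergence in $K$ is weak-* convergence. Every $L^2$-compact subset of $K$ keeps its $L^2$ topology, so ordinary compact families of signals are included.

### 2.1 Universality and equivalence with recurrent networks

Let $\mathcal F$ be the space of continuous functions $F:K\to\mathbb R$ with $F(0)=0$ that are even (for intensity detectors) or odd (for amplitude detectors). Let $S_\sigma$ delay a waveform by $\sigma$, padding with zeros. Each $F$ defines a causal, time-invariant response $\hat F(u,t)=F(S_{T-t}u)$.

**Theorem 1.** *Let $F_1,\dots,F_q\in\mathcal F$ and $\varepsilon>0$.*

*(a) There are a length $L$ and a finitely supported pattern with $\|h\|_\infty<\Delta$ such that*
$$|I_k(u,t)-I_0(u,t)-\hat F_k(u,t)|<\varepsilon\quad\text{for all }u\in K,\ t\in[0,T],\ 1\le k\le q.$$

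*(b) There are likewise a length and a pattern such that $|E_k(u)-E_0(u)-F_k(u)|<\varepsilon$ for all $u$ and $k$.*

*(c) For a perpendicular film, no other targets can be approximated arbitrarily well in (a) or (b).*

For example, take compact classes $K_1,\dots,K_q\subset K\setminus\{0\}$ with $K_i\cap(\pm K_j)=\emptyset$ for $i\ne j$. Choose an even $F_k\in\mathcal F$ equal to $2$ on $K_k$ and to $0$ on the other classes. By (b), some pattern makes detector $k$ the brightest, by a margin of at least $1$, for every waveform in $K_k$.

A pilot signal removes the restrictions of sign symmetry and time invariance. Fix $0<t_0<T$ and a nonzero waveform $w$ on $[0,t_0]$ with $|w|\le U$. Let $K_w$ be the set of inputs that begin with $w$. Call a map $Y(u,t)$ *causal* if it depends on $u$ only through its values before $t$. By an RNN we mean a system

$$\dot z=Az+B\tanh z+\mathbf b\,u+\mathbf c,\qquad z(t_0)=z_0,$$

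whose outputs are linear combinations of the components of $\tanh z$.

**Corollary.** *On $K_w\times[t_0,T]$, the signals $(I_k-I_0)_{k=1}^q$ of scatterers and the outputs of RNNs have the same uniform closure. It consists of all continuous causal maps into $\mathbb R^q$.*

### 2.2 Convergence of gradient-based training

Take intensity detectors and nonzero training waveforms $u_1,\dots,u_M\in K$ with $u_i\ne\pm u_j$ for $i\ne j$. Given targets $f_{ik}$, define the loss

$$\mathcal L(h)=\tfrac12\sum_{i=1}^M\sum_{k=1}^q\big(E_k(u_i)-E_0(u_i)-f_{ik}\big)^2 .$$

The trainable variables are the $h_s$ in rows $1,\dots,(q+1)L$, and $h=0$ elsewhere. They start independent and uniform on $[-\Delta/2,\Delta/2]$. They then follow the gradient flow $dh/d\zeta=-\nabla\mathcal L$, where $\zeta$ is training time.

**Theorem 2.** *There are $c,C>0$, independent of $L$ and of the targets, with the following property. If $L\ge C$ and $|f_{ik}|\le cL$, then with probability at least $1-Ce^{-cL}$ the flow stays in $\|h\|_\infty\le 3\Delta/4$, converges, and satisfies*
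$$\mathcal L(h(\zeta))\le e^{-cL\zeta}\,\mathcal L(h(0)).$$

The convergence mechanism is the one known for wide artificial networks [12,13]. That argument needs a nondegenerate Jacobian, which here has to be derived from the spin dynamics.

### 2.3 The price of weak nonlinearity

If (1) is linearized, the intensity difference $Q=E_1-E_0$ is a quadratic form in $u$. It therefore satisfies

$$Q(u_1+u_2)+Q(u_1-u_2)=2Q(u_1)+2Q(u_2).$$

No linear scatterer, of any size, can make one detector brighter for each of two tones and the other brighter for both combinations $u_1\pm u_2$. This is the two-tone task of [2], with both relative signs required. The nonlinear film solves it at every nonzero amplitude, by Theorem 1. There is thus no amplitude threshold, but the required size diverges as the amplitude falls.

To quantify this, give the waveforms of Sec. 2.2 labels $\chi_i=\pm1$, and let $Z$ be their linear span. Let $n_*$ be the least degree of an even polynomial $\Pi$ on $Z$ with $\Pi(0)=0$ and $\chi_i\Pi(u_i)>0$ for all $i$. Such polynomials exist by interpolation. Let $L(a)$ be the least detector length for which some pattern with $\|h\|_\infty<\Delta$ achieves

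$$\chi_i\,\big(E_1(au_i)-E_0(au_i)\big)\ge1\qquad\text{for all }i.$$

**Theorem 3.** *For a perpendicular film with intensity detectors, there are $c,C>0$ such that, for all sufficiently small $a>0$,*
$$c\,a^{-n_*}\le L(a)\le C\,a^{-n_*}.$$

For the two-tone task, the polynomial $z_1^2+z_2^2-3z_1^2z_2^2$ works and no quadratic form does. Hence $L(a)$ is of order $a^{-4}$.

As a second example, take linearly independent tones and ask for the parity of $n$ bits encoded as $u_0+\sum_jx_ju_j$, with $x_j\in\{0,1\}$. A polynomial whose sign is the parity has degree at least $n$ [14]. The product $\prod_j(z_0-2z_j)$, multiplied by $z_0$ when $n$ is odd, is an even polynomial with this sign. Hence $n_*=2\lceil n/2\rceil$.

## 3 Benchmarks: guarantees and costs

The table compares our results with the closest earlier work known to us.

| Work | What is adjusted | What is established |
|---|---|---|
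| Papp et al. [2] | Static field pattern | Simulated examples |
| Marcucci et al. [7] | Output weights of a wave reservoir | Conditions for interpolating a finite data set |
| Lanthaler et al. [8] | Coupling, input and output matrices | Universality for causal maps |
| Savinson et al. [9] | Input scalings, offsets and output weights | Universality criterion for functions of a vector |
| This work | An arbitrarily weak static field pattern | Universality for causal maps, global convergence of training, sharp amplitude exponent |

Theorem 3 also bears on energy. The drive power supplied to the active region is proportional to its length times $a^2$, so at the minimal length it scales as $a^{2-n_*}$. For every task beyond quadratic forms, reducing the amplitude eventually increases the total power.

The results have the following limits.

- They concern the noise-free finite-difference model at a fixed cell size, on a finite time window.
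- The pattern takes continuous values, as in the nonlinear examples of [2]. Binary nanomagnet patterns are not covered.
- The detectors grow with the task, and the useful signal is a difference on top of a common background. We do not guarantee a large relative contrast.
- The size in Theorem 1 and the constants in Theorems 2 and 3 are not estimated, and may be very large. Equal approximation power does not imply that a scatterer is as compact as the RNN it reproduces.

## 4 Conclusions

In the model used to design spin-wave scatterers, a weak static field pattern is enough to reproduce any recurrent network on a finite time window. Adjustable couplings, gain and a trained output layer are not required. In a large enough device, gradient flow finds a pattern that fits the training data exactly.

The advantage of nonlinear over linear interference also takes a precise form. A linear film with intensity detectors computes only quadratic forms. A nonlinear film is universal, and in the perpendicular geometry the degree of the task fixes how its size scales with amplitude. Explicit size bounds at realistic amplitudes and temperatures remain open.

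## 5 Supplementary materials / methods

The main step is to show that the responses to small changes of the pattern span all targets. Analyticity lets us examine this span using arbitrarily strong fields, which isolate small circuits of cells. These strong fields are only a device of the proof and do not appear in the final scatterer.

Several ingredients are classical: the inclusion-exclusion of cluster expansions, the indexing of derivatives by rooted trees [15], approximation by polynomials in linear filters [16], and the extraction of powers by differentiating an activation function [17].

### 5.1 Basic properties of the model

Functions of $(u,t)$ carry the supremum norm. The constant $C$ may change from line to line. The right side of (1) is a polynomial map on bounded sequences and preserves $|m_s|=1$. Solutions therefore exist on $[0,T]$, are unique, and depend smoothly on each $h_r$. We write $\partial_r=\partial/\partial h_r$.

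*Continuity.* Suppose two systems differ only in bounded applied fields $X(t)$ and $X'(t)$. In the integral equation for $m-m'$, integrate the term $\int\Gamma(m')(X-X')$ by parts, using that $m'$ is Lipschitz in time. Gronwall's inequality gives

$$
\sup_t|m-m'|\le C\sup_t\Big|\int_0^t(X-X')\Big|, \tag{4}
$$

where $C$ depends on the fields only through their bounds. In particular, all outputs are continuous on $K\times[0,T]$.

*Analyticity.* For finitely many cells, regard the solution as an element of the Banach space of continuous functions on $K\times[0,T]$. It is real-analytic, at all parameter values, in the static fields, the couplings, the drive coefficients and any additional field $X\in C(K\times[0,T];\mathbb R^3)$.

To see this, note that multiplying by $u$ and integrating in time preserves continuity, by weak-* convergence. The integral form of (1) is thus a polynomial equation in this Banach space. Its linearization is the identity minus a Volterra operator whose $n$th power has norm at most $(CT)^n/n!$. The analytic implicit function theorem applies.

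Define the **sensitivity** of the whole detector column to cell $r$ by

$$\Psi_r(h)=\sum_{y\in\mathbb Z}\partial_r\, g(m_{(W,y)}).$$

**Lemma 1 (locality).** *Consider patterns bounded by a fixed constant.*

*(a) There is a summable $G\ge0$ on $\mathbb Z^2$ such that solutions with patterns $h,h'$ satisfy*
$$\|g(m_s)-g(m'_s)\|\le\sum_rG(s-r)\,|h_r-h'_r|.$$
*In particular $\|\partial_rg(m_s)\|\le G(s-r)$.*

*(b) Fix a pattern $h^\circ$, a cell $r$ in row $0$, and $\varepsilon>0$. The following holds for all sufficiently large $\rho$ and small $\delta$. Suppose $|h-h^\circ|\le\delta$ in the rows $|y|\le\rho$. Then $\sum_{y\in\mathcal Y}\partial_rg(m_{(W,y)})$, evaluated at $h$, is within $\varepsilon$ of $\Psi_r(h^\circ)$ if $\mathcal Y$ contains all these rows, and within $\varepsilon$ of $0$ if it contains none.*

*Proof.* Let $N_s=\|J_s\|+\delta_{s0}$. Then

$$|m_s-m'_s|(t)\le C\int_0^t\Big(|h_s-h_s'|+\sum_rN_{s-r}|m_r-m'_r|\Big).$$

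Iteration gives (a), with $G$ a multiple of the summable convolution series $\sum_n(CT)^nN^{*n}/n!$.

Gronwall's inequality for the variational equations bounds $\partial_r^2g(m_s)$ uniformly. Hence $\partial_rg(m_s)$ is a limit of difference quotients, uniformly in $h$. By (a), each quotient is continuous under cellwise convergence of bounded patterns, so the derivative is too. Summing with the majorant $G$ gives (b). ∎

The proof of (a) applies to any bounded perturbation of the fields. Cutting off the strip far from the detectors therefore changes the outputs arbitrarily little.

**Lemma 2 (stiff cells).** *Let a cell start at $e$ in the field $\eta(e+X(t))+B(t)$. Assume that $X\perp e$, that $X(0)=0$, and that $\dot X$ and $B$ are bounded independently of $\eta$. Then, uniformly as $\eta\to+\infty$:*

*(a) $m=(e+X)/|e+X|+O(1/\eta)$.*

*(b) If $X=0$ and $B=J_0v+\beta ue_1$, then $\eta v$ is bounded and $\int_0^t\eta v\to\beta e_1\int_0^tu$.*

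*Proof.* Let $\vartheta$ be the angle between $m$ and $e+X$. Precession about $e+X$ does not change $\vartheta$. Damping contributes $\alpha\eta|e+X|\sin^2\vartheta$ to the derivative of $\cos\vartheta$. The terms from $B$ and $\dot X$ are each at most $C\sin\vartheta$ in size. Hence

$$\frac{d}{dt}\cos\vartheta\ge\sin\vartheta\,(\alpha\eta\sin\vartheta-C).$$

Starting from $0$, the angle cannot pass $\arcsin(C/\alpha\eta)$. This proves (a).

In case (b), we have $v=O(1/\eta)$. Since $\Gamma(m)m=0$,

$$\dot v=\Gamma(m)(\beta ue_1-\eta v+J_0v)=\Gamma(e)(\beta ue_1-\eta v)+O(1/\eta). \tag{5}$$

Integrate in time. The claim follows because $\Gamma(e)$ is invertible on $e^\perp$ and $\eta\,v\cdot e=-\eta|v|^2/2\to0$. ∎

**Lemma 3 (trees).** *For a tree $\tau$ on the vertices $0,\dots,n$, put $w_\tau(\xi)=\prod_{\{i,j\}\in\tau}|\xi_i-\xi_j|^{-3}$. These functions of distinct real numbers $\xi_0=0,\xi_1,\dots,\xi_n$ are linearly independent.*

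*Proof.* We use induction on $n$, the case $n=0$ being trivial. Suppose $\sum c_\tau w_\tau=0$ and fix a tree $\tau_0$. After relabeling the nonzero vertices, $n$ is a leaf of $\tau_0$, attached to some vertex $p$.

Hold the other positions fixed and let $z=\xi_n$ be near $\xi_p$. The sum has the form

$$A(z)+|z-\xi_p|^{-3}B(z),$$

where $A$ and $B$ are rational and $B$ collects the trees containing the edge $\{n,p\}$. The sum vanishes on both sides of $\xi_p$. Thus both rational functions $A\pm(z-\xi_p)^{-3}B$ vanish identically, and $B=0$.

Let $z\to\infty$ in the rational function $B$. Only trees in which $n$ has no further neighbor survive. This gives $\sum c_\tau w_{\tau-n}=0$, summed over the trees in which $n$ is a leaf attached to $p$. The other positions were arbitrary, so induction gives $c_{\tau_0}=0$. ∎

### 5.2 The sensitivities span all targets

Let $V\subset C(K\times[0,T])$ be the closed linear span of all $\Psi_r(h)$ with $\|h\|_\infty\le\Delta/2$.

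**Proposition.** *$V$ contains $\hat F$ for every $F\in\mathcal F$.*

*Proof.* **Step 1: finite clusters.** A pattern of period $P$ in $y$ gives a system of $WP$ cells with couplings $\sum_{l\in\mathbb Z}J_{s+(0,lP)}$. Let $\Phi(h)=\sum_{y=1}^Pg(m_{(W,y)})$.

Varying one of the $WP$ field values varies a cell $r$ and all its periodic images. Their contributions add, by Lemma 1(a), and translation invariance shows that the derivative of $\Phi$ is $\Psi_r(h)$. So the class of $\Phi(h)$ modulo $V$ is constant for $\|h\|_\infty<\Delta/2$. By analyticity it is constant on all of $\mathbb R^{WP}$. When every field tends to $+\infty$, Lemma 2(a) gives $\Phi\to0$. Hence $\Phi(h)\in V$ for every real periodic $h$.

Now fix a finite set of cells, give them arbitrary static fields, and take $P$ large enough to contain them. Send the remaining fields to $+\infty$. The remaining $v_s$ tend to zero by Lemma 2(a). Then let $P\to\infty$, so that the periodic couplings tend to $J$. Gronwall's inequality justifies both limits. Thus $V$ contains the output of every isolated finite cluster with arbitrary static fields, where the output is the sum of $g$ over its cells in column $W$.

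**Step 2: isolating one tree.** Let $\mathcal R_{\eta,\beta}(X)$ be the deviation $v$ of a single cell in the field $\eta e+J_0v+\beta ue_1+X$. A *circuit* is a tree $\tau$ on $0,\dots,n$, rooted at $0$, with the equations

$$v_i=\mathcal R_{\eta_i,\beta_i}\Big(\sum_{j\text{ child of }i}\lambda_jDv_j\Big)$$

and output $g(e+v_0)$. All parameters are real. Call the circuit *native* if $\beta_0=b_W$ and $\beta_i=b_1$ for $i\ne0$. For a native circuit, let $Y_\tau$ be the derivative $\partial_{\lambda_1}\cdots\partial_{\lambda_n}$ of the output at $\lambda=0$. We claim that $Y_\tau\in V$.

Choose distinct nonzero integers $\xi_j$ and a large integer $R$. Place cell $0$ at $(W,0)$ and cell $j$ at $(1,R\xi_j)$, with static fields $\eta_0,\dots,\eta_n$. For $A\subset\{1,\dots,n\}$, let $\Phi_A$ be the output of the cluster $\{0\}\cup A$. By Step 1,

$$\Theta=\sum_A(-1)^{n-|A|}\Phi_A\in V.$$

Treat the matrices $J_{ij}$, $i\neq j$, as independent variables, each representing a directed edge $j\to i$. Expand the output of the full cluster about zero coupling. A monomial can occur only if every vertex it touches has a directed path to $0$ along its edges. Indeed, when all other edges are set to zero, the vertices with such a path form a closed subsystem that determines the output.

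The function $\Phi_A$ is obtained by setting to zero the edges that touch omitted vertices. The alternating sum therefore retains exactly the monomials that touch all of $1,\dots,n$. Each of these vertices needs an outgoing edge, so the degree is at least $n$. In degree $n$, the edges form a tree directed towards $0$, and the equations with only these edges are those of a native circuit.

By (3), $J_{ij}=R^{-3}(|\xi_i-\xi_j|^{-3}D+o(1))$. Taylor's theorem now gives

$$\lim_{R\to\infty}R^{3n}\Theta=\sum_\tau w_\tau(\xi)\,Y_\tau\in V .$$

The membership extends to rational $\xi$ by homogeneity and to real $\xi$ by continuity. Apply any continuous linear functional that vanishes on $V$. By Lemma 3 it vanishes on each $Y_\tau$, so $Y_\tau\in V$ by the Hahn-Banach theorem.

**Step 3: arbitrary weights.** Define *elementary signals* recursively as the derivatives

$$\mathcal R^{(l)}_{\eta,b_1}(0)[D\omega_1,\dots,D\omega_l],\qquad l\ge0,$$

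where $\eta$ is real and $\omega_1,\dots,\omega_l$ are elementary signals. The $Y_\tau$ are exactly the derivatives at $0$ of the maps $X\mapsto g(e+\mathcal R_{\eta,b_W}(X))$ in such directions $D\omega_1,\dots,D\omega_l$.

Apply the chain rule from the leaves to the root of a native circuit. Every Taylor coefficient in $\lambda$ of a non-root signal is a finite linear combination of elementary signals. Every Taylor coefficient of the output is therefore a finite linear combination of terms $Y_{\tau'}$, possibly for larger trees. By Step 2, the Taylor series of the output vanishes modulo $V$. By analyticity, the output belongs to $V$ for all real weights $\lambda$.

**Step 4: arbitrary drives.** Attach to a vertex $i$ an extra leaf with drive $b_1$, static field $\eta$ and weight $c\eta$. It adds the field $c\eta Dv$ at $i$. By Lemma 2(b), this field stays bounded as $\eta\to+\infty$, and its time integral tends uniformly to $cb_1De_1\int_0^tu$.

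The vector $b_1De_1$ is a nonzero multiple of $e_1$. By (4), the effect in the limit is to change $\beta_i$ by any chosen amount. Doing this at every vertex shows that the output of every circuit belongs to $V$.

**Step 5: arbitrary filters.** Identify $e^\perp$ with $\mathbb C$ by $e_1\mapsto1$ and $e\times e_1\mapsto \mathrm i$. Then $\Gamma(e)$ acts as multiplication by $\kappa=\alpha-\mathrm i$. Write $(f*u)(t)=\int_0^tf(t-t')u(t')\,dt'$. Linearizing the first equality in (5) gives

$$\lim_{\beta\to0}\beta^{-1}\mathcal R_{\eta,\beta}(0)=\big(\kappa\exp(-\mu\kappa t)\big)*u,\qquad \mu=\eta+\nu .$$

Differentiating at $\mu=0$ shows that the closed real span of these kernels contains $\kappa\,p(\kappa t)$ for every real polynomial $p$.

This span contains every continuous $f:[0,T]\to\mathbb C$ with $f(0)=0$. To prove it, define a function on the Jordan arc $\kappa[0,T]\cup\bar\kappa[0,T]$ by assigning $f(t)/\kappa$ to $\kappa t$ and the conjugate value to $\bar\kappa t$. By Mergelyan's theorem [18], every continuous function on a compact planar set with empty interior and connected complement is a uniform limit of polynomials. Replacing an approximating polynomial $p(z)$ by $(p(z)+\overline{p(\bar z)})/2$ makes its coefficients real without increasing the error.

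The matrix $D$ is invertible on $e^\perp$. Weighted leaves attached to the root can therefore approximate the field $(f*u)e_1$ uniformly, for any real continuous $f$ with $f(0)=0$. Hence

$$g\big(e+\mathcal R_{\eta,0}((f*u)e_1)\big)\in V$$

for all such $f$ and all $\eta$.

**Step 6: the activation function.** Take $f$ to be a polynomial, replace it by $\eta f$, and let $\eta\to+\infty$. Lemma 2(a) gives $\phi(f*u)\in V$, where

$$\phi(z)=\frac{z^2}{1+z^2}\quad\text{(intensity)},\qquad \phi(z)=\frac{z}{\sqrt{1+z^2}}\quad\text{(amplitude)}.$$

Differentiate $\phi(\lambda f*u)$ at $\lambda=0$. This yields $(f*u)^n\in V$ for every even $n\ge2$ in the first case and every odd $n$ in the second, since the corresponding Taylor coefficients of $\phi$ are nonzero. By density, the same holds for all continuous $f$ with $f(0)=0$.

Put $\ell_f(u)=(f*u)(T)$, so that $\hat\ell_f=f*u$. The forms $\ell_f$ make up a vector space of continuous functions that separates the points of $K$. By the Stone-Weierstrass theorem, polynomials in these forms approximate any $F\in\mathcal F$. We may give them the parity of $F$ and remove the constant term. By polarization, each homogeneous part is a linear combination of powers $\ell_f^n$. Hence $\hat F\in V$. ∎

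### 5.3 Assembling the scatterer

*Proof of Theorem 1.* (a) By the Proposition, each $\hat F_k$ is within $\varepsilon/3$ of a finite sum $\sum_{j=1}^nc_{kj}\Psi_{r_j}(h^j)$, with $\|h^j\|_\infty\le\Delta/2$. After translation, every $r_j$ lies in row $0$.

Stack the rows $|y|\le\rho$ of $h^1,\dots,h^n$ and repeat the stack periodically. Let each detector cover $N$ complete stacks. For this pattern all the signals $I_k$ are equal.

In the rows of each detector $k\ge1$, add $c_{kj}/N$ to the field at each of the $N$ copies of $r_j$. For large $N$ the pattern remains below $\Delta$. Along the segment from the old pattern to the new one, Lemma 1(b) gives, at each such copy $r$,

$$\partial_rI_l=\delta_{kl}\Psi_{r_j}(h^j)+o(1),$$

uniformly as $\rho,N\to\infty$. The sum of the absolute field changes is $\sum|c_{kj}|$, which does not depend on $\rho$ or $N$. Integrating along the segment gives

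$$I_k-I_0=\sum_jc_{kj}\Psi_{r_j}(h^j)+o(1).$$

Finally set the pattern to zero far from the detectors. By Lemma 1(a), the resulting error is arbitrarily small.

(b) For $F\in\mathcal F$, put $F^\delta=(F-F\circ S_\delta)/\delta$, which also lies in $\mathcal F$. Since $F(S_\sigma u)=0$ for $\sigma\ge T$,

$$
\int_0^T\widehat{F^\delta}(u,t)\,dt=\frac1\delta\int_0^\delta F(S_\sigma u)\,d\sigma\longrightarrow F(u)\qquad(\delta\to0). \tag{6}
$$

The convergence is uniform, because $S_\sigma u$ is within distance $U\sigma$ of $u$. Apply (a) to the $F_k^\delta$.

(c) The film stays at rest while the input is zero, so $I_k(u,t)=I_k(S_{T-t}u,T)$ and $I_k(0,t)=0$. For a perpendicular film, rotating every moment by $\pi$ about $e$ commutes with all $J_s$ and reverses $e_1$. It maps the solution for $u$ to the solution for $-u$. The outputs therefore have the stated form, which is preserved under uniform limits. ∎

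*Proof of the Corollary.* Both kinds of output are causal, and they are continuous by (4) and its analogue for RNNs.

Let $Y$ be a continuous causal scalar map. Consider $\pi(u,t)=S_{T-t}u$ on the compact set $K_w\times[t_0,T]$. The value of $\pi$ determines $t$, through the onset of the pilot, and then determines $u$ before $t$. Hence $Y=F\circ\pi$ for a continuous function $F$ on the compact image $K'$.

The pilot also ensures that $0\notin K'$ and $K'\cap(-K')=\emptyset$. Extend $F$ to $-K'$ with the required parity and set $F(0)=0$. Tietze extension followed by symmetrization gives an element of $\mathcal F$. Theorem 1(a), applied to all components, now gives the approximation by a scatterer.

For RNNs the argument is standard. Take $B=0$. Chains of integrators make hidden coordinates equal to arbitrary affine combinations of $t$ and the iterated integrals of $u$ from $t_0$. These quantities separate the points of $K'$, so polynomials in them approximate $Y$. Sums of $\tanh$ of affine functions approximate any such polynomial on a compact set [17]. ∎

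### 5.4 Analysis of the gradient flow

*Proof of Theorem 2.* Let $\mathbf E(h)\in\mathbb R^{qM}$ have entries $E_k(u_i)-E_0(u_i)$.

*A basis of sensitivities.* Functions in $\mathcal F$ take arbitrary values at $u_1,\dots,u_M$. By the Proposition and (6), there are pairs $(r_j,h^j)$, $j=1,\dots,M$, with $r_j$ in row $0$ and $\|h^j\|_\infty\le\Delta/2$, such that the vectors

$$\psi_j=\Big(\int_0^T\Psi_{r_j}(h^j)(u_i,t)\,dt\Big)_{i=1}^M$$

form a basis of $\mathbb R^M$.

Suppose a block of $2\rho+1$ rows of detector $k\ge1$ carries a pattern within $2\delta$ of the central rows of $h^j$. By Lemma 1(b), at the copy $r$ of $r_j$ the column $\partial_r\mathbf E$ is close to the vector with $\psi_j$ in position $k$ and zeros elsewhere. Fix $\rho$ and $\delta<\Delta/4$ so that every matrix of $qM$ such columns, one for each $(k,j)$, has least singular value at least some $\sigma_0>0$.

*The random pattern.* Divide the rows of each detector into such blocks, discarding any remainder, and assign them cyclically to $j=1,\dots,M$. Each block starts within $\delta$ of its assigned pattern with probability bounded below, independently of the other blocks. By Hoeffding's inequality, outside an event of exponentially small probability in $L$, there are at least $c_1L$ matching blocks for every $(k,j)$. The Jacobian then satisfies

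$$
\mathbf E'(h)\,\mathbf E'(h)^{\mathsf T}\ge c_2L\,\mathrm{Id}\qquad\text{whenever }\|h-h(0)\|_\infty\le\delta, \tag{7}
$$

with $c_2=c_1\sigma_0^2$.

*The initial error.* By Lemma 1(a), each $|\partial_r\mathbf E|$ is bounded independently of $L$. McDiarmid's inequality [19] states that a function of $n$ independent variables, each able to change it by at most $C$, deviates from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/nC^2)$. So for any fixed $\varepsilon>0$, the vector $\mathbf E(h(0))$ is within $\varepsilon L$ of its mean, outside an event of exponentially small probability.

If the random pattern filled the whole strip, this mean would vanish by translation invariance. Setting the outer rows to zero changes it by at most $C\sum G(s-r)$, summed over detector cells $s$ and outer cells $r$. This is $o(L)$, since $G$ is summable. Thus, for large $L$ and small $c$, the residual $\mathbf r=\mathbf E-(f_{ik})$ satisfies $|\mathbf r(0)|\le3\varepsilon L$.

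*The flow.* As long as $\|h-h(0)\|_\infty\le\delta$, the equation $d\mathbf r/d\zeta=-\mathbf E'\mathbf E'^{\mathsf T}\mathbf r$ and (7) give

$$|\mathbf r(\zeta)|\le e^{-c_2L\zeta}|\mathbf r(0)|.$$

Also $|dh_s/d\zeta|\le C|\mathbf r|$, so each field value travels a total distance of at most $3C\varepsilon/c_2$. Choose $\varepsilon$ to make this smaller than $\delta$. The flow then never leaves the region where (7) holds. It has finite length, hence converges, and the loss decays as claimed. ∎

### 5.5 Small amplitudes

*Proof of Theorem 3.* Extend (1) and $g=m_x^2+m_y^2$ polynomially to complex vectors, and allow inputs in the complexification of $Z$. Gronwall's inequality gives $\sup_s|v_s|\le C\|u\|_\infty$ on a small complex ball of inputs, uniformly for $\|h\|_\infty\le\Delta$. The outputs are holomorphic there. They are even and vanish at $0$, by the proof of Theorem 1(c).

Let $Q_n$ be the Taylor polynomial of $E_1-E_0$ on $Z$ through even degree $n$. Cauchy's estimates, summed over the detector cells, give

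$$
(E_1-E_0)(au_i)=Q_n(au_i)+O(La^{n+2}), \tag{8}
$$

uniformly in $L$ and in the pattern.

**Lower bound.** Take $n=n_*-2$. By the definition of $n_*$, applied to the polynomial $z\mapsto Q_n(az)$, some $i$ has $\chi_iQ_n(au_i)\le0$. A unit margin therefore requires $1\le CLa^{n_*}$.

**Upper bound.** Let $\mathcal P$ be the space of even polynomials on $Z$ of degree at most $n_*$ without constant term. Let $\mathcal O$ send a response $Y$ to the Taylor polynomial of $z\mapsto\int_0^TY(z,t)\,dt$ through degree $n_*$. Let $V'\subset\mathcal P$ be the span of the $\mathcal O\Psi_r(h)$ with $\|h\|_\infty\le\Delta/2$. We claim that $V'=\mathcal P$.

We repeat Sec. 5.2 with $\mathcal O$ applied throughout and with $V'$ in place of $V$. Finite systems are jointly analytic in their parameters and in $z\in Z$. Hence parameter derivatives, Taylor expansions and analytic continuation all commute with $\mathcal O$.

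For each remaining limit, it suffices to bound the outputs on a complex ball whose radius does not depend on the limiting parameter. Montel's theorem and convergence for real inputs then give convergence of the Taylor coefficients. When the static fields and couplings stay bounded and the applied fields are $O(\|u\|_\infty)$, this is the Gronwall bound above. That covers $P\to\infty$ and the limits in Step 5.

For a stiff cell in a field $\eta e+B$, put $p=v_\perp\in\mathbb C^2$. While $p$ is small, $v\cdot e=\sqrt{1-p\cdot p}-1=O(|p|^2)$, and

$$\dot p=-\eta\,\Gamma(e)p+O(\eta|p|^2)+O(|B|).$$

The Hermitian part of $\Gamma(e)$ on $\mathbb C^2$ is $\alpha\,\mathrm{Id}$. So, while $|p|$ is below a constant independent of $\eta$,

$$\frac{d|p|}{dt}\le-\frac{\alpha\eta}2|p|+C|B|,\qquad\text{and hence}\qquad \eta|p(t)|\le C\sup_{t'\le t}|B(t')|. \tag{9}$$

This handles the three limits in which $\eta\to+\infty$.

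- In Step 1, $B=O(\|u\|_\infty+\max_s|p_s|)$. Using (9) for the stiff cells and Gronwall's inequality for the others gives $\max_s|p_s|\le C\|u\|_\infty$.
- In Step 4, (9) bounds the added field $c\eta Dv$ by $C\|u\|_\infty$.
- In Step 6, $B=\eta(f*u)e_1+J_0v$, and (9) gives $|p|\le C\|u\|_\infty$.

In each case the solution stays small on a fixed complex ball, as required.

It follows that $V'$ contains $z\mapsto\int_0^T(f*z)^n\,dt$ for all even $n$ with $2\le n\le n_*$ and all continuous $f$ with $f(0)=0$. The form $\ell_f\circ S_\delta$ equals $\ell_{S_\delta f}$, so (6) shows that $V'$ contains the restriction of $\ell_f^n$ to $Z$. The $\ell_f$ separate points, so they restrict to all linear forms on $Z$. Polarization gives $V'=\mathcal P$.

The proof of Lemma 1 uses only boundedness of the solutions, so it holds on the complex ball. By Cauchy's formula its conclusions also hold after applying $\mathcal O$. The proof in Sec. 5.4 therefore applies with the coefficients of $Q_{n_*}$ in place of the values at the training inputs. It shows that, for $L\ge C$, every element of $\mathcal P$ of norm at most $cL$ equals $Q_{n_*}$ for some pattern with $\|h\|_\infty<\Delta$.

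Let $\Pi\in\mathcal P$ separate the classes, and choose

$$Q_{n_*}(z)=c'La^{n_*}\Pi(z/a).$$

For a small fixed $c'>0$, its norm is at most $cL$ for all $0<a\le1$. By (8),

$$\chi_i(E_1-E_0)(au_i)=La^{n_*}\big(c'\chi_i\Pi(u_i)+O(a^2)\big)\ge c''La^{n_*}$$

for small $a$, with $c''>0$. A length of order $a^{-n_*}$ therefore gives unit margin. ∎
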